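# The largest convex hull of a path: a helix theorem for random walks with drift, and the failure of the Schoenberg–Nudelman inequalities in high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The constants in the laws of the iterated logarithm for the volume of the convex hull of a random walk are given by isoperimetric problems for curves. Beyond the plane, these problems had been solved only under extra assumptions on the curve, chiefly convexity. We solve the problem with drift in $\mathbb R^3$ with no such assumption: the constant is $1/(12\pi)$, and the only extremal paths are single turns of a helix. We then show that convexity cannot be dropped in general. An explicit closed curve in $\mathbb R^{10}$ violates Schoenberg's 1954 inequality, and in high dimensions the curves of Schoenberg and Nudelman are suboptimal by an exponential factor.

## 1. Introduction

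### 1.1. The problem

Let $S_n$ be a random walk in $\mathbb R^d$ whose increments have mean $\mu$ and finite covariance $\Sigma$. Put $\mathcal H_n=\operatorname{conv}\{S_0,\dots,S_n\}$. McRedmond and Wade [10] studied the almost-sure size and shape of $\mathcal H_n$ in the plane. We ask how large its volume can become in higher dimensions, and what shape the walk then has.

Curves are absolutely continuous. For a curve $\gamma$ in $\mathbb R^d$, let $L(\gamma)$ be its length and $V(\gamma)$ the volume of its convex hull. Define

$$M_d=\sup\{V(\gamma):L(\gamma)\le1\},\qquad M_d^\circ=\sup\{V(\gamma):L(\gamma)\le 1,\ \gamma\text{ closed}\},$$

$$\lambda_d=\sup\Big\{V\big(t\mapsto(t,f(t))\big)\ :\ f:[0,1]\to\mathbb R^{d-1},\ \int_0^1|f'|^2\le1\Big\}.$$

Khoshnevisan [6] and Cygan, Sandrić, Šebek and Wade [4] proved that, almost surely,

$$\limsup_{n\to\infty}\frac{\operatorname{vol}\mathcal H_n}{(2n\log\log n)^{d/2}}=M_d\sqrt{\det\Sigma}\qquad(\mu=0),\tag{1}$$

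$$\limsup_{n\to\infty}\frac{\operatorname{vol}\mathcal H_n}{n\,(2n\log\log n)^{(d-1)/2}}=\lambda_d\,|\mu|\sqrt{\det\Sigma_\perp}\qquad(\mu\ne0).\tag{2}$$

Here $\Sigma_\perp$ is the covariance of an increment projected onto $\mu^\perp$.

### 1.2. What was known

In the plane, $M_2^\circ=1/(4\pi)$ by the isoperimetric inequality, $M_2=1/(2\pi)$ by Moran [11], and $\lambda_2=\sqrt3/6$ by [4] (see also Vysotsky [17]). The determination of $\lambda_d$ for $d\ge3$ was left open in [4].

The length problem in space goes back to Bonnesen and Fenchel [2]. Call a curve in $\mathbb R^d$ *convex* if no hyperplane cuts it more than $d$ times. For closed convex curves in even dimension, Schoenberg [14] proved

$$V\le C_d^\circ L^d,\qquad C_d^\circ=\frac1{(\pi d)^{d/2}\,(d/2)!\,d!},\tag{3}$$

with equality for $t\mapsto(e^{2\pi ikt}/k)_{1\le k\le d/2}$. For convex arcs, Egerváry [5] ($d=3$) and Krein and Nudelman [8, 12] proved the sharp inequality

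$$V\le C_dL^d,\qquad C_d=\frac{(2/\pi)^{\lfloor d/2\rfloor}}{d^{d/2}\,d!\,(d-1)!!}.\tag{4}$$

For odd $d$, the corresponding convex-curve value for $\lambda_d$ is $C^\circ_{d-1}/d$; see Lemma 7 and (10).

Whether convexity can be dropped beyond the plane is a classical question; see [3], Zalgaller [18] and Tilli [16]. To my knowledge, no curve violating (3) or (4) was known in any dimension.

### 1.3. Results

**Theorem 1.** *Let $f:[0,1]\to\mathbb R^2$ have $f'\in L^2$, and let $\Gamma$ be the covariance matrix of $f'$ under Lebesgue measure. Then*

$$V\big(t\mapsto (t,f(t))\big)\le\frac{\sqrt{\det\Gamma}}{6\pi}.\tag{5}$$

*If $\det\Gamma>0$, equality holds exactly when $f(t)=a+bt+A(\cos2\pi t,\sin2\pi t)^{\top}$ with $a,b\in\mathbb R^2$ and $A$ invertible. In particular,*

$$\lambda_3=\frac1{12\pi},$$

*and the maximizers with $f(0)=0$ are exactly*

$$f(t)=\frac{e^{i\varphi}\,(e^{\pm2\pi it}-1)}{2\pi},\qquad\varphi\in\mathbb R.\tag{6}$$

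**Corollary 2.** *For a random walk in $\mathbb R^3$ with finite variance and $\mu\neq0$,*

$$\limsup_{n\to\infty}\frac{\operatorname{vol}\mathcal H_n}{n^2\log\log n}=\frac{|\mu|\sqrt{\det\Sigma_\perp}}{6\pi}\quad\text{a.s.}$$

*Suppose that $\Sigma_\perp$ is invertible. Let $S^\perp$ be the linearly interpolated projection of the walk onto $\mu^\perp$, and put $Y_n(t)=\Sigma_\perp^{-1/2}S^\perp_{nt}/\sqrt{2n\log\log n}$. Almost surely, along every subsequence realizing the limit superior, the uniform distance from $Y_n$ to the family (6) tends to zero.*

In higher dimensions, convex curves are no longer optimal.

**Theorem 3.** *Let $d=2N\ge10$. The closed curve*

$$\gamma(t)=\big(e^{2\pi ikt}/k\big)_{k\in\{1,\dots,N-1,\;N+1\}}\in\mathbb C^N$$

*satisfies*

$$\frac{V(\gamma)}{L(\gamma)^d}\ \ge\ \Big(\frac{53}{40}+\frac5{8N}\Big)\Big(\frac N{N+1}\Big)^2C_d^\circ\ >\ C_d^\circ .$$

*Consequently $M_d>C_d$ and $\lambda_d>C^\circ_{d-1}/d$ for every odd $d\ge11$.*

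**Theorem 4.** *The sequences $(d!\,d^dM_d)^{1/d}$, $(d!\,d^dM_d^\circ)^{1/d}$ and $(d!\,d^d\lambda_d)^{1/d}$ converge to a common limit $\kappa$, and*

$$\sqrt{2e/\pi}<\kappa\le\sqrt e .$$

For $C_d$ and $C^\circ_d$ the corresponding limit is exactly $\sqrt{2e/\pi}$. So without convexity, (3) and (4) fail by a factor exponential in $d$. Likewise, the constants in (1) and (2) are exponentially larger than convex curves predict.

I do not determine $M_3$, the value of $\kappa$, or the first dimension in which (3) or (4) fails. For $M_3$, Egerváry's helix and (9) below give $1/(18\sqrt3\,\pi)\le M_3\le\pi/288$, a gap of less than 7%.

## 2. Comparison with a zonoid

For a compact convex $K\subset\mathbb R^d$ with $d\ge2$, put

$$P_K(v)=|v|\operatorname{vol}_{d-1}(K|v^\perp),\qquad P_K(0)=0,$$

where $K|v^\perp$ is the orthogonal projection. This quantity is continuous and increasing in $K$. By Cauchy's projection formula it is a seminorm in $v$.

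**Lemma 5.** *Let $\gamma:[a,b]\to\mathbb R^d$ be a curve and $K_t=\operatorname{conv}\gamma[a,t]$. Then*

$$d\,V(\gamma)\le\int_a^bP_{K_t}(\gamma'(t))\,dt .$$

*Proof.* Let $K$ be a full-dimensional polytope with facets $F$ and outer unit normals $n_F$, and let $p\in K$. Adjoining the point $p+v$ adds one pyramid over each facet visible from $p+v$. The pyramid over $F$ has height at most $\langle v,n_F\rangle_+$. Hence

$$\operatorname{vol}\operatorname{conv}(K\cup\{p+v\})-\operatorname{vol}K\le\frac1d\sum_F|F|\,\langle v,n_F\rangle_+=\frac1dP_K(v).\tag{7}$$

By continuity, the bound $P_K(v)/d$ also holds for lower-dimensional $K$.

Take a partition $a=t_0<\dots<t_m=b$ and adjoin the points $\gamma(t_i)$ in order. By (7), step $i$ adds volume at most

$$\frac1dP_{K_{t_{i-1}}}\big(\gamma(t_i)-\gamma(t_{i-1})\big)\le\frac1d\int_{t_{i-1}}^{t_i}P_{K_t}(\gamma'(t))\,dt .$$

Sum over $i$ and let the mesh tend to zero. ∎

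The *zonoid* of a curve $\gamma:[0,1]\to\mathbb R^d$ is the compact convex set

$$Z(\gamma)=\Big\{\int_0^1\phi(t)\gamma'(t)\,dt\ :\ 0\le\phi\le1\Big\}.$$

**Proposition 6.** *For every curve in $\mathbb R^d$,*

$$d!\,V(\gamma)\le\int_{t_1<\dots<t_d}\big|\det(\gamma'(t_1),\dots,\gamma'(t_d))\big|\,dt_1\cdots dt_d=\operatorname{vol}Z(\gamma).\tag{8}$$

*Proof.* The equality is the standard formula for the volume of a zonoid [13, §5.3]. For $d=1$, the inequality says that oscillation is at most total variation.

For $d\ge2$, apply Lemma 5. Then apply the induction hypothesis to the projection of $\gamma|_{[0,t]}$ onto $\gamma'(t)^\perp$. In absolute value, $|\gamma'(t)|$ times the determinant of the projections of $v_1,\dots,v_{d-1}$ equals $\det(v_1,\dots,v_{d-1},\gamma'(t))$. This gives (8). ∎

Determinantal volume formulas for convex curves are classical [8, 14], and [16] bounds the hulls of general connected sets. I use (8) as a tool and claim no priority for it.

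Let $\omega_d$ be the volume of the unit ball. The width of $Z(\gamma)$ in direction $u$ is $\int|\langle\gamma',u\rangle|$, so its mean width is $2L(\gamma)\,\omega_{d-1}/(d\omega_d)$. Urysohn's inequality says that the ball has the largest volume for a given mean width. Therefore

$$M_d\le\frac{\omega_d}{d!}\Big(\frac{\omega_{d-1}}{d\,\omega_d}\Big)^d.\tag{9}$$

**Lemma 7.** $\ M^\circ_{d-1}/d\ \le\ \lambda_d\ \le\ d^{d/2}(d-1)^{-(d-1)/2}M_d .$

*Proof.* Let $f$ be a closed unit-speed curve of length 1 in $\mathbb R^{d-1}$, with convex hull $D$. The hull of its graph projects onto $D$. The length of the fibre over a point is a nonnegative concave function on $D$, equal to 1 at $f(0)$. Its integral is at least $\operatorname{vol}(D)/d$, the volume of a cone of height 1 over $D$. This proves the first inequality.

If $\int|f'|^2\le1$, the curve $d^{-1/2}(t,\sqrt{d-1}\,f(t))$ has length at most 1. This proves the second. ∎

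For odd $d=2N+1$, the convex-curve constants are related in the same way:

$$C_d=d^{-d/2}(d-1)^{(d-1)/2}\,\frac{C_{d-1}^\circ}{d}=\frac{1}{d^{d/2}\,d!\,\pi^NN!}.\tag{10}$$

## 3. Proof of Theorem 1 and Corollary 2

Write $\gamma(t)=(t,f(t))$. Subtracting an affine function from $f$ changes neither side of (5), so assume $\int f'=0$. If $\Gamma$ is singular, then $\gamma$ is planar and both sides vanish. A linear map applied to $f$ multiplies both sides by the same factor, so we may assume $\Gamma=I$.

### The inequality

The set $Z(\gamma)$ is the lift zonoid [7] of the law of $f'$. Its section at first coordinate $s\in[0,1]$ is

$$Z_s=\Big\{\int\phi f'\ :\ 0\le\phi\le1,\ \int\phi=s\Big\}.$$

Taking $\phi\equiv s$ shows that $0\in Z_s$.

Let $e_\theta=(\cos\theta,\sin\theta)$, and let $q_\theta$ be the nonincreasing rearrangement of $\langle f',e_\theta\rangle$ on $[0,1]$. The support function of $Z_s$ in direction $e_\theta$ is

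$$h(s,\theta)=\int_0^sq_\theta(r)\,dr .$$

Since $\int q_\theta=0$, we have $h(0,\theta)=h(1,\theta)=0$. Since $\int q_\theta^2=1$, Wirtinger's inequality gives $\int_0^1h(s,\theta)^2ds\le\pi^{-2}$.

The radial function of $Z_s$ is at most its support function. Computing areas in polar coordinates and using (8),

$$6V(\gamma)\le\operatorname{vol}Z(\gamma)=\int_0^1\operatorname{area}Z_s\,ds\le\frac12\int_0^{2\pi}\!\!\int_0^1h(s,\theta)^2\,ds\,d\theta\le\frac1\pi.\tag{11}$$

This is (5).

For $f(t)=(\cos2\pi t,\sin2\pi t)$, the right side of (5) is $\pi/3$. The cone argument in Lemma 7 gives $V\ge\pi/3$. Hence all the curves listed in the theorem give equality.

### Equality determines the law of the velocity

Suppose that equality holds throughout (11). Equality in Wirtinger's inequality, together with $h\ge0$, gives $q_\theta(s)=\sqrt2\cos\pi s$ for almost every $\theta$.

So almost all one-dimensional projections of the law of $f'$ agree with those of the uniform law on the circle of radius $\sqrt2$. By continuity of characteristic functions, the two laws coincide. Thus

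$$f'(t)=\sqrt2\,e^{2\pi iu(t)}$$

for a measure-preserving map $u:[0,1]\to\mathbb R/\mathbb Z$.

### Equality determines the order of the velocities

Put $D(r,s,t)=\det(\gamma'(r),\gamma'(s),\gamma'(t))$ for $r<s<t$. It is nonzero almost everywhere, and its sign $\varepsilon(r,s,t)$ is the cyclic orientation of $u(r),u(s),u(t)$.

For $d=3$, the proof of (8) is the chain

$$6V\le2\int_0^1P_{K_t}(\gamma'(t))\,dt\le\iint_{s<t}\ \operatorname*{osc}_{r\in[0,s]}\det(\gamma(r),\gamma'(s),\gamma'(t))\,ds\,dt\le\int_{r<s<t}|D| .$$

All of these are now equalities. A function whose oscillation equals its total variation is monotone. Hence $\varepsilon$ is almost everywhere independent of $r$.

In the middle step we may instead apply Lemma 5 to the time reversal of the projected planar curve. The third expression then becomes

$$\iint_{r<t}\ \operatorname*{osc}_{s\in[r,t]}\det(\gamma'(r),\gamma(s),\gamma'(t))\,dr\,dt,$$

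so $\varepsilon$ is also independent of $s$. Applying the first argument to the time reversal of $\gamma$ shows that it is independent of $t$.

Thus $\varepsilon$ is almost everywhere constant on every open box in the simplex $\{0<r<s<t<1\}$. By connectedness it is almost everywhere constant on the simplex. After reflecting $f$ if necessary, $\varepsilon=1$.

For almost every pair $s<t$, consider the positively oriented arc from $u(s)$ to $u(t)$. Since $\varepsilon=1$, its preimage under $u$ is $(s,t)$ up to a null set. Since $u$ preserves measure, the arc has length $t-s$. Therefore $u(t)=t+\text{const}$ almost everywhere, and $f$ has the stated form.

### The value of $\lambda_3$

For general $f$,

$$\sqrt{\det\Gamma}\le\tfrac12\operatorname{tr}\Gamma\le\tfrac12\int|f'|^2,$$

with equality exactly when $\Gamma$ is scalar and $\int f'=0$. This gives $\lambda_3=1/(12\pi)$ and the family (6). ∎

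*Proof of Corollary 2.* The first assertion is (2) with $\lambda_3=1/(12\pi)$.

For the second, we use Strassen's theorem for walks with drift [4, §3]. It states that almost surely the paths

$$t\mapsto\Big(\frac{\langle S_{nt},\mu\rangle}{n|\mu|^2},\ Y_n(t)\Big)$$

are relatively compact in the uniform norm. Their limit points are the graphs of the functions $f$ with $f(0)=0$ and $\int|f'|^2\le1$.

The functional $V$ is continuous in the uniform norm. So along a subsequence realizing the limit superior, every limit point has $V=\lambda_3$. By Theorem 1 it is the graph of a function in (6). ∎

## 4. Moment curves with a gap

Fix $N\ge3$ and $J\ge1$. In Sections 4–6 we write $n=N-1$. Let

$$F=\{1,\dots,n\}\cup\{N+J\},\qquad\gamma_F(t)=(e^{2\pi ikt}/k)_{k\in F}.$$

For a probability measure $\nu$ on the circle, put $c_k=\int e^{-ik\theta}d\nu(\theta)$. Let $O\subset\mathbb C^N$ be the convex set of all vectors $(c_k)_{k\in F}$. Then $V(\gamma_F)=\operatorname{vol}(O)/\prod_{k\in F}k^2$ and $L(\gamma_F)=2\pi\sqrt N$. Therefore

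$$\frac{V(\gamma_F)}{L(\gamma_F)^{2N}}=C^\circ_{2N}\Big(\frac N{N+J}\Big)^2\,\frac{(2N-1)!!}{\pi^N}\operatorname{vol}O.\tag{12}$$

Raising the top frequency by $J$ thus costs only a factor $1+O(J/N)$. We show that it enlarges $O$ by a factor that does not tend to 1 as $N\to\infty$.

We use the Schur algorithm [15]. The independence of the Schur parameters under Lebesgue measure on the moment space is known (see [9]). We derive the formulas that we need.

Let $\mathbb D$ be the open unit disc. A *Schur function* is a holomorphic map $\mathbb D\to\overline{\mathbb D}$. Given $\alpha=(\alpha_0,\dots,\alpha_{n-1})\in\mathbb D^n$ and a Schur function $v$, define Schur functions

$$w_n=v,\qquad w_j=\frac{\alpha_j+zw_{j+1}}{1+\bar\alpha_jzw_{j+1}} .$$

The function $(1+zw_0)/(1-zw_0)$ has positive real part and equals 1 at the origin. By Herglotz's theorem there is a probability measure $\nu$ with

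$$\sum_{k\ge1}c_kz^k=\frac{zw_0}{1-zw_0}.$$

Put $\rho_j=\prod_{i<j}(1-|\alpha_i|^2)$. Starting from $Q_0=1$ and $B_0=z$, define

$$Q_{j+1}=Q_j(1-\alpha_jB_j),\qquad B_{j+1}=z\,\frac{B_j-\bar\alpha_j}{1-\alpha_jB_j}.\tag{13}$$

Then $|B_j(z)|\le|z|$, $Q_j(0)=1$, and $Q_j$ has no zeros in $\mathbb D$. Direct substitution gives

$$\frac{w_j}{1-B_jw_j}=\frac{\alpha_j}{1-\alpha_jB_j}+\frac{(1-|\alpha_j|^2)\,z}{(1-\alpha_jB_j)^2}\cdot\frac{w_{j+1}}{1-B_{j+1}w_{j+1}} .$$

Iterating this identity,

$$\sum_{k\ge1}c_kz^k=\sum_{j<n}\frac{\rho_j\alpha_jz^{j+1}}{Q_j^2(1-\alpha_jB_j)}+\rho_nz^{N}\frac{v}{Q_n^2(1-B_nv)}.\tag{14}$$

We draw two conclusions from (14).

First, for $j<n$, the moment $c_{j+1}$ equals $\rho_j\alpha_j$ plus a smooth function of $\alpha_0,\dots,\alpha_{j-1}$. So the map $\alpha\mapsto(c_1,\dots,c_n)$ is injective, with real Jacobian $\prod_{j<n}\rho_j^2$.

Second, the fibre of $O$ over $(c_1,\dots,c_n)$ contains a translate of $\rho_n\Omega_J(\alpha)$, where

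$$\Omega_J(\alpha)=\overline{\operatorname{conv}}\Big\{[z^J]\,\frac{v}{Q_n^2(1-B_nv)}\ :\ v\text{ a Schur function}\Big\}$$

and $[z^J]$ denotes the Taylor coefficient of order $J$.

By Fubini's theorem,

$$\operatorname{vol}O\ge\int_{\mathbb D^n}\operatorname{area}\Omega_J(\alpha)\prod_{m=1}^{n}(1-|\alpha_{n-m}|^2)^{2m}\,d\alpha .$$

From now on the $\alpha_j$ are independent random variables, and $\alpha_{n-m}$ has density $\frac{2m+1}\pi(1-|\alpha|^2)^{2m}$ on $\mathbb D$. They are rotation invariant, and

$$\eta_m:=\mathbb E|\alpha_{n-m}|^2=\frac1{2m+2}.$$

The normalizing constants multiply to $(2N-1)!!/\pi^{N-1}$. Hence (12) gives

$$\frac{V(\gamma_F)}{L(\gamma_F)^{2N}}\ \ge\ C^\circ_{2N}\Big(\frac N{N+J}\Big)^2\ \frac{\mathbb E\operatorname{area}\Omega_J}{\pi}.\tag{15}$$

To bound the area, we use a special case of an inequality of Alexander, Taylor and Ullman [1].

**Lemma 8.** *If a polynomial $g(\zeta)=\sum g_k\zeta^k$ maps the unit circle into a compact convex set $\Omega\subset\mathbb C$, then $\operatorname{area}\Omega\ge\pi\sum_{k\ge1}|g_k|^2$.*

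*Proof.* Assume that $g$ is nonconstant. By the Poisson formula and the open mapping theorem, $g(\mathbb D)\subset\operatorname{int}\Omega$. Let $G=\sum G_k\zeta^k$ map $\mathbb D$ conformally onto $\operatorname{int}\Omega$, with $G(0)=g(0)$. Littlewood's subordination theorem gives

$$\sum_{k\ge1}|g_k|^2\le\sum_{k\ge1}|G_k|^2\le\sum_{k\ge1}k|G_k|^2=\frac{\operatorname{area}\Omega}{\pi}.\qquad∎$$

## 5. Proof of Theorem 3

Take $J=1$. By (13), $B_n=-\bar\alpha_{n-1}z+O(z^2)$ and $Q_n=1-bz+O(z^2)$, where

$$b=\alpha_0-\sum_{j=1}^{n-1}\alpha_j\bar\alpha_{j-1}.$$

For $|a|,|\beta|\le1$, use the Schur function

$$v=\frac{a+\beta z}{1+\bar a\beta z}=a+(1-|a|^2)\beta z+O(z^2).$$

It shows that $\Omega_1$ contains the point $2ba-\bar\alpha_{n-1}a^2+(1-|a|^2)\beta$.

Put $x=|b|$ and $s=|\alpha_{n-1}|$. After rotating $a$, $\beta$ and $\Omega_1$ itself, we may assume that $\Omega_1$ contains all the points

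$$2xa+sa^2+(1-|a|^2)\beta,\qquad |a|,|\beta|\le1.\tag{16}$$

**Lemma 9.** $\operatorname{area}\Omega_1\ge\pi\big(1+2x^2(1+s^2)\big)$.

*Proof.* Let $p,q\ge0$ with $p+q\le1$. For $|\zeta|=1$, take $a=p+q\zeta$ and $\beta=\zeta$. Then (16) equals $g_0+g_1\zeta+g_2\zeta^2$, where

$$g_1=1+2xq+2spq-p^2-q^2,\qquad g_2=q(sq-p).$$

By Lemma 8, it suffices to choose $p,q$ so that $g_1^2+g_2^2\ge1+2x^2(1+s^2)$.

*Case $x\le1/2$.* Take $q=x$ and $p=sx$. Then $g_1=1+x^2(1+s^2)$, which suffices.

*Case $1/2\le x\le1/\sqrt2$.* Take $q=x$ and $p=s(1-x)$. Then

$$g_1=1+x^2+s^2(1-x)(3x-1)\ge1+x^2+s^2/4,$$

because $(1-x)(3x-1)\ge1/4$ on $[1/2,5/6]$. Hence

$$g_1^2-1-2x^2(1+s^2)\ \ge\ x^4+\tfrac12s^2-\tfrac32x^2s^2\ \ge\ s^2(1-x^2)(\tfrac12-x^2)\ \ge\ 0 .$$

*Case $x\ge1/\sqrt2$.* Take $q=1$ and $p=0$. Then $g_1=2x$ and $g_2=s$, so

$$g_1^2+g_2^2-1-2x^2(1+s^2)=(2x^2-1)(1-s^2)\ge0.\qquad∎$$

Given the moduli $|\alpha_j|$, the summands of $b$ are orthogonal, because the phases are independent and uniform. Therefore

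$$\mathbb E\,x^2=\eta_n+\sum_{m=1}^{n-1}\eta_m\eta_{m+1}=\frac1{2N}+\frac14\Big(\frac12-\frac1N\Big)=\frac18+\frac1{4N}.$$

Only the last summand of $b$ involves $\alpha_{n-1}$, and it contributes $\eta_1\eta_2=1/24$ to this sum. We have $\mathbb Es^2=1/4$, $\mathbb Es^4=1/10$ and $\eta_2=1/6$. So

$$\mathbb E\,x^2s^2=\frac14\Big(\mathbb E\,x^2-\frac1{24}\Big)+\frac1{60}=\frac14\,\mathbb E\,x^2+\frac1{160}.$$

Lemma 9 now gives

$$\frac{\mathbb E\operatorname{area}\Omega_1}{\pi}\ge1+\frac52\Big(\frac18+\frac1{4N}\Big)+\frac1{80}=\frac{53}{40}+\frac5{8N}.$$

With (15), this is the first inequality of Theorem 3.

The second inequality is equivalent to $\frac{13}{40}>\frac{11}{8N}+\frac1{N^2}$, which holds for all $N\ge5$. In dimension ten, the factor gained over Schoenberg's bound is at least $145/144$. The statements for odd $d$ follow from Lemma 7 and (10). ∎

## 6. A wider gap gives an unbounded gain

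**Proposition 10.** $M_{2N}^\circ/C_{2N}^\circ\to\infty$ *as $N\to\infty$.*

*Proof.* Fix integers $R,J\ge1$ and let $k=n-R\ge J$. Let $\mathcal G$ be the $\sigma$-field generated by the last $R$ parameters $\alpha_k,\dots,\alpha_{n-1}$. Their joint law does not depend on $n$.

Run the recursion (13) with only these $R$ parameters, starting from $(Q,B)=(1,y)$. Call the resulting first component $\widetilde Q(z,y)$. It is holomorphic and has no zeros near the closed unit bidisc, and

$$Q_n(z)=Q_k(z)\,\widetilde Q(z,B_k(z)).$$

Put $A(z)=\widetilde Q(z,0)$. The law of $A$ depends only on $R$.

**Step 1: averaging out the early parameters.** Expand $\widetilde Q^{-2}=\sum_{l\ge0}T_l(z)y^l$, so that $T_0=A^{-2}$. As power series in $z$,

$$Q_n^{-2}=\sum_{l\ge0}T_l\,Q_k^{-2}B_k^l .$$

Each coefficient is a polynomial in the $\alpha_j$ and $\bar\alpha_j$, and we take expectations coefficientwise. By (13),

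$$Q_{j+1}^{-2}B_{j+1}^l=z^l\,Q_j^{-2}\,(B_j-\bar\alpha_j)^l(1-\alpha_jB_j)^{-l-2}.$$

Averaging over $\alpha_j$ keeps only the terms with equal powers of $\alpha_j$ and $\bar\alpha_j$. The result is a constant times $z^lQ_j^{-2}B_j^l$, and the constant is 1 when $l=0$.

Thus $\mathbb E\,Q_k^{-2}=1$, and $\mathbb E\,[Q_k^{-2}B_k^l]$ is a multiple of $z^{l(k+1)}$. Since $k\ge J$,

$$\mathbb E\,[Q_n^{-2}\mid\mathcal G]=A^{-2}+O(z^{J+1}).\tag{17}$$

**Step 2: choosing the Schur function.** Let $\sigma_J$ be the Fejér mean of degree $J$ of the unimodular function $A/\bar A$ on the unit circle. Then $v=z^J\sigma_J$ is a polynomial bounded by 1 on the circle. So it is a $\mathcal G$-measurable Schur function.

Since $B_n(0)=0$, the function

$$g(\zeta)=[z^J]\,\frac{\zeta v}{Q_n^2(1-\zeta B_nv)}$$

is a polynomial in $\zeta$. It maps the unit circle into $\Omega_J$, and $g_1=[z^J]\,vQ_n^{-2}$. Write $\oint$ for the mean over the unit circle. Lemma 8, Jensen's inequality and (17) give

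$$\frac{\mathbb E\operatorname{area}\Omega_J}\pi\ge\mathbb E\,\big|\mathbb E[g_1\mid\mathcal G]\big|^2=\mathbb E\,\big|[z^J]\,vA^{-2}\big|^2=\mathbb E\,\Big|\oint\sigma_JA^{-2}\Big|^2 .$$

The right side does not depend on $n$. Let $N\to\infty$ in (15), and then let $J\to\infty$. For each $A$, we have $\sigma_J\to A/\bar A$ uniformly. Fatou's lemma and Jensen's inequality yield

$$\liminf_{N\to\infty}\frac{M^\circ_{2N}}{C^\circ_{2N}}\ \ge\ \Big(\oint\mathbb E\,|A|^{-2}\Big)^2.\tag{18}$$

**Step 3: the right side is unbounded in $R$.** Fix $z$ with $|z|=1$ and run the recursion from $(Q,B)=(1,0)$. Then $|B|<1$ at every step.

Consider one step $(Q,B)\mapsto(Q_+,B_+)$, with parameter $\alpha$ and $\eta=\mathbb E|\alpha|^2$. Let $\mathbb E_\alpha$ denote the average over $\alpha$. Rotation invariance gives

$$\mathbb E_\alpha|1-\alpha B|^{-2}\ge1+\eta|B|^2 .$$

Next, $|Q_+|^{-2}|B_+|^2=|Q|^{-2}|W|^2$, where $W=(B-\bar\alpha)(1-\alpha B)^{-2}$. Expanding in powers of $\alpha$ gives $\mathbb E_\alpha W=(1-2\eta)B$ and $\mathbb E_\alpha[\alpha W]=-\eta$. Bessel's inequality for the orthonormal pair $1,\ \bar\alpha/\sqrt\eta$ gives

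$$\mathbb E_\alpha|W|^2\ge(1-2\eta)^2|B|^2+\eta\ge(1-4\eta)|B|^2+\eta .$$

Put $U=|Q|^{-2}(4+|B|^2)$, so that $U\le5|Q|^{-2}$. Adding four times the first estimate to the second,

$$\mathbb E_\alpha U_+\ge U+\eta|Q|^{-2}\ge(1+\eta/5)\,U .$$

Initially $U=4$. After $R$ steps we obtain

$$\mathbb E\,|A(z)|^{-2}\ge\frac45\prod_{m=1}^R\Big(1+\frac{1}{5(2m+2)}\Big).$$

This tends to infinity with $R$, uniformly in $z$. Together with (18), it proves the proposition. ∎

## 7. Proof of Theorem 4

Put $m_d=d!\,d^dM_d$. This is the supremum of $d!\,V$ over curves of length at most $d$ in $\mathbb R^d$. Define $m_d^\circ$ in the same way for closed curves.

**Existence of the limit.** Take a curve in $\mathbb R^a$ ending at $0$ and a curve in $\mathbb R^b$ starting at $0$, with hulls $K_1$ and $K_2$. Concatenate them in $\mathbb R^a\oplus\mathbb R^b$. The hull $K$ of the result has gauge

$$\|(x,y)\|_K=\|x\|_{K_1}+\|y\|_{K_2},$$

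where gauges may take the value $+\infty$. Every compact convex set $K\subset\mathbb R^d$ containing $0$ satisfies $d!\operatorname{vol}K=\int e^{-\|x\|_K}dx$. Hence

$$(a+b)!\operatorname{vol}K=(a!\operatorname{vol}K_1)(b!\operatorname{vol}K_2).$$

So $m_{a+b}\ge m_am_b$, and $m_1=1$. By Fekete's lemma,

$$\kappa:=\lim_{d\to\infty}m_d^{1/d}=\sup_dm_d^{1/d}.\tag{19}$$

**Upper bound.** By (9), $m_d^{1/d}\le\omega_d^{1/d}\,\omega_{d-1}/\omega_d$. We have $\omega_d^{1/d}\sim\sqrt{2\pi e/d}$ and $\omega_{d-1}/\omega_d\sim\sqrt{d/(2\pi)}$. Therefore $\kappa\le\sqrt e$.

**Strict lower bound.** Let $d=2N+1$. Lemma 7 and (10) give $M_d/C_d\ge M^\circ_{2N}/C^\circ_{2N}$, which tends to infinity by Proposition 10. By Stirling's formula,

$$d!\,d^dC_d=\frac{d^{d/2}}{\pi^NN!}\sim\frac1{\sqrt2}\Big(\frac{2e}\pi\Big)^{d/2}.$$

Hence $m_d>(2e/\pi)^{d/2}$ for some $d$. By (19), $\kappa>\sqrt{2e/\pi}$.

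**Closed curves.** Fix $a$ and write $d=ka+r$ with $0\le r<a$. In mutually orthogonal subspaces, concatenate $k$ copies of a curve of length at most $a$ in $\mathbb R^a$, followed by $r$ unit segments. The endpoints are at distance at most $\sqrt{ka^2+r}\le\sqrt{ad}$. Closing the curve by a segment and rescaling gives

$$m_d\ \ge\ m_d^\circ\ \ge\ m_a^k\big(1+\sqrt{a/d}\,\big)^{-d}.$$

Take $d$-th roots, let $d\to\infty$, and take the supremum over $a$. This gives $(m_d^\circ)^{1/d}\to\kappa$.

**The drift constants.** Lemma 7 gives $m^\circ_{d-1}\le d!\,d^d\lambda_d\le\sqrt{ed}\;m_d$. Hence $(d!\,d^d\lambda_d)^{1/d}\to\kappa$. ∎
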